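\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\blambda}{\bm{\lambda}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bfeta}{\bm{\eta}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Group Sizes and the Stability of Multiclass Queueing Networks\\
under Longest-Queue Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study longest-queue (LQ) scheduling in open multiclass queueing networks. The queues are
partitioned into groups, and each group serves one of its longest queues. We ask for which lists
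of group sizes this policy is throughput-optimal for all rates and routing probabilities, and we
answer the question for every list except $(2,2,2)$. Among the other lists, LQ scheduling is
throughput-optimal exactly when at most one group has more than one queue, or the list is $(2,2)$
or $(2,2,1)$. The negative part rests on two transient subcritical networks, with group sizes
$(3,2)$ and $(2,2,1,1)$. We also prove that LQ scheduling is stable for any number of equally
loaded groups of at most two queues, with arbitrary routing. Here the bound two is sharp.
\end{abstract}

\section{Introduction}

We study multiclass queueing networks, in which the queues form disjoint groups and each group has
one server. Longest-queue (LQ) scheduling tells each server to work on a longest queue of its
group. It uses only local queue lengths, and needs no knowledge of rates or routing. The question
is whether it is throughput-optimal, that is, stable whenever every server has load less than one.

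Load less than one does not guarantee stability for a general policy. The examples of Lu and Kumar
\cite{LK91} and of Rybko and Stolyar \cite{RS92} have two groups of two queues and are unstable
under a priority rule. In \cite{DV00}, Dai and Vande Vate determine when a two-station fluid
network with deterministic routing is stable under all non-idling policies.

Several papers treat LQ scheduling itself. Dimakis and Walrand \cite{DW06} and Baharian and Tezcan
\cite{BT11} give stability conditions for systems without routing. In \cite{PW16}, Pedarsani and
Walrand prove throughput-optimality for two groups of two queues with arbitrary routing, and they
leave larger networks open. In \cite[Appendix D]{BDW21}, Bramson, D'Auria and Walton show that LQ
scheduling is not throughput-optimal in general. Their construction parallels their MaxWeight
counterexample, a Rybko--Stolyar network in which a bank of entry queues in each group feeds one
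queue of the other group. In \cite{ZGH23}, Zhao, Gurvich and Hasenbein give sufficient conditions
for a given network to be stable under all queue-ratio policies, a family that contains LQ
scheduling. These results do not say at which group sizes throughput-optimality is lost.

We locate this boundary, with one exception. For two groups, the theorem of \cite{PW16} cannot be
extended: one more queue in either group allows instability. The resulting example has five
queues, which is the least possible number. It is an asymmetric reduction of the mechanism of
\cite{BDW21}. One can, however, add a third group with a single queue, and LQ scheduling remains
throughput-optimal. Adding two such groups allows instability again, although no group has more
than two queues. The mechanism is then an expanding spiral, of the kind found for Skorokhod
problems by Bernard and El Kharroubi \cite{BK91}. This settles all cases with two groups or with at
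least four groups. The one case that we do not settle is three groups of two queues. We also prove
a stability theorem for any number of groups of at most two queues, under a condition on the loads
that holds, for instance, when they are equal.

We work with the fluid model \cite{RS92,Dai95}. The stability proofs compare the service rates of a
fluid solution with fixed reference rates. They use the contraction property of a substochastic
matrix that also underlies the reflection map of Harrison and Reiman \cite{HR81}. For instability,
we find fluid cycles that grow geometrically, and pass to the stochastic network by an iteration
in the manner of \cite{RS92,Meyn95,BDW21}.

Vectors and matrices are in boldface, inequalities between vectors are componentwise, and
$\|\cdot\|$ is the $\ell_1$ norm. We write $\{\delta>0\}$ for $\{k:\delta_k>0\}$, and
$\sgn 0=0$.

Section \ref{sec:model} describes the model. Section \ref{sec:LQ} states the main results and
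proves the stability statements. Section \ref{sec:unstable} constructs the unstable networks.

\section{Problem definition and network model}\label{sec:model}

\subsection{Network model}

The network has $K$ queues, partitioned into groups $\G_1,\dots,\G_J$. The list
$(n_1,\dots,n_J)$ of group sizes, in nonincreasing order, is its \emph{profile}. Queue $k$ has
exogenous arrival rate $\lambda_k\ge0$ and service rate $\mu_k=1/m_k>0$. A job served at queue $i$
moves to queue $k$ with probability $r_{ik}$, and leaves with the remaining probability. We put
$r_{iA}=\sum_{k\in A}r_{ik}$. The network is open: no nonempty set $A$ has $r_{iA}=1$ for all
$i\in A$. Hence $\bQ=(\bI-\bR^T)^{-1}$ exists and is nonnegative.

In the fluid model, $X_k(t)\ge0$ is the level of queue $k$ and $T_k(t)$ is the time spent serving
it. These functions are Lipschitz. The departure rates $d_k=\mu_k\dot T_k\ge 0$ and the velocity
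$\bv=\dot\bX$ satisfy, at almost every time,
\begin{equation}\label{eq:fluid}
\bv=\blambda-(\bI-\bR^T)\bd .
\end{equation}
In particular, $v_k\ge0$ whenever $d_k=0$. The fluid model is \emph{stable} if there is a constant
$c$ such that every fluid solution has $\bX(t)=\mathbf 0$ for $t\ge c\|\bX(0)\|$. This implies
positive Harris recurrence of the stochastic network under the renewal assumptions of
\cite[Theorem 4.2]{Dai95}.

The \emph{Markovian network} has Poisson arrivals, exponential service times and independent
routing. Its servers use LQ scheduling with preemption, and break ties by any fixed rule. We call
it \emph{transient} if, from some initial state, the number of jobs tends to infinity with positive
probability.

\subsection{Utilization condition}

Let $\bnu=\bQ\blambda$. The \emph{load} of group $j$ is $\rho_j=\sum_{k\in\G_j}m_k\nu_k$, and the
utilization condition is
\begin{equation}\label{eq:util}
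\rho_j<1,\qquad j=1,\dots,J .
\end{equation}
It is assumed throughout. The choice $\bd=\bnu$ in \eqref{eq:fluid} gives $\bv=\mathbf 0$. Put
$\mathbf u=\bQ\bX$ and $W_j=\sum_{k\in\G_j}m_ku_k$. These quantities are nonnegative, and
\begin{equation}\label{eq:work}
\dot{\mathbf u}=\bnu-\bd,\qquad \dot W_j=\rho_j-\sum_{k\in\G_j}m_kd_k .
\end{equation}

\section{LQ scheduling}\label{sec:LQ}

\subsection{Policy and main results}

Let $x_j=\max_{k\in\G_j}X_k$. The \emph{pattern} of a state records, for each group, whether it is
empty and which of its queues are longest. In an empty group all queues are longest. A fluid
solution for LQ scheduling satisfies \eqref{eq:fluid} and, at almost every time:
\begin{itemize}
\item[(R1)] $\sum_{k\in\G_j}m_kd_k\le1$, with equality if group $j$ is nonempty;
\item[(R2)] $d_k>0$ only if $k$ is a longest queue of its group;
\item[(R3)] the longest queues of a group have the same velocity, which is $0$ if the group is empty.
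\end{itemize}
Condition (R3) is automatic, because two Lipschitz functions have the same derivative almost
everywhere on the set where they agree. A pattern together with a vector $\bd\ge\mathbf 0$
satisfying (R1)--(R3) is called a \emph{regime}.

We say that LQ scheduling is \emph{throughput-optimal for a profile} if the fluid model is stable
for every open network that has this profile and satisfies \eqref{eq:util}. Our main result is as
follows.

\begin{thm}\label{thm:main}
Consider any profile other than $(2,2,2)$. LQ scheduling is throughput-optimal for this profile if
and only if at most one group has more than one queue, or the profile is $(2,2)$ or $(2,2,1)$. In
all the other cases, there is a transient Markovian network with this profile that satisfies
\eqref{eq:util}.
\end{thm}

For the profile $(2,2,2)$ we have neither a proof nor a counterexample. The next theorem covers
part of that case, and applies to any number of groups.

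\begin{thm}\label{thm:bal}
Suppose that every group has at most two queues. Suppose also that there is $\bfeta\ge\mathbf 0$
such that, with arrival rates $\blambda+\bfeta$, every two-queue group has load exactly $1$ and
every one-queue group has load at most $1$. Then the fluid model with arrival rates $\blambda$ is
stable.
\end{thm}

If all groups have the same load $\rho\in(0,1)$, the hypothesis holds with
$\bfeta=(1/\rho-1)\blambda$. It also holds if every two-queue group contains a queue from which all
jobs leave the network, since we can put $\bfeta$ on those queues. The unstable network of Section
\ref{sec:five} has equal loads and such exit queues, so the bound two cannot be raised.

In the remainder of this section we prove Theorem \ref{thm:bal} and the positive part of Theorem
\ref{thm:main}.

\subsection{Two lemmas}

A family of patterns is \emph{negligible} if there is a constant $c$ such that every fluid solution
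spends time at most $c\|\bX(0)\|$ in it. If the nonzero patterns are negligible, the fluid model is
stable. Indeed, a solution then reaches $\mathbf 0$ by time $c\|\bX(0)\|$, and the same bound,
applied from that time, keeps it there.

If $f$ is continuous and is linear on each pattern, then each regime determines a value $\dot f$.
This value is the derivative of $f(\bX(t))$ at almost every time spent in that regime.

\begin{lem}\label{lem:neg}
Let $f\ge0$ be continuous and linear on each pattern. Suppose that $\dot f\le0$ in every regime
whose pattern lies outside a negligible family. Then the patterns whose regimes all have
$\dot f<0$ are negligible.
\end{lem}

\begin{proof}
There are finitely many patterns, and the regimes of each form a compact set. So $\dot f$ is
bounded, and $\dot f\le-c$ on the patterns in question, for some $c>0$. Integrate $\dot f$, and use
$f\ge0$ and $f(\bX(0))=O(\|\bX(0)\|)$.
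\end{proof}

To \emph{compare} $\bd$ with another vector $\bd^*$, we write $\bv$ and $\bv^*$ for the velocities
given by \eqref{eq:fluid}, and we put $\delta_k=d_k-d_k^*$. For every set $A$ of queues,
\begin{equation}\label{eq:cut}
\sum_{k\in A}(v_k-v_k^*)=-\sum_{i\in A}\delta_i(1-r_{iA})+\sum_{i\notin A}\delta_ir_{iA}.
\end{equation}

\begin{lem}\label{lem:cut}
If $\{\delta>0\}\subseteq A\subseteq\{\delta\ge0\}$ and
$\{\delta<0\}\subseteq B\subseteq\{\delta\le0\}$, then
\[
\sum_{k\in A}(v_k-v_k^*)\le0\le\sum_{k\in B}(v_k-v_k^*).
\]
The first inequality is strict if $A=\{\delta>0\}\ne\emptyset$. The second is strict if
$B=\{\delta<0\}\ne\emptyset$.
\end{lem}

\begin{proof}
Every term on the right of \eqref{eq:cut} is nonpositive. If $A=\{\delta>0\}\neq\emptyset$,
openness gives $r_{iA}<1$ for some $i\in A$, so one term is negative. For $B$, exchange $\bd$ and
$\bd^*$.
\end{proof}

\subsection{One group with several queues}

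The following elementary fact gives the first case of Theorem \ref{thm:main}. It uses only that the
servers do not idle, and we make no claim of novelty for it.

\begin{prop}\label{prop:one}
Fix a group $j$. Suppose that the patterns in which some other group with more than one queue is
nonempty are negligible. Then the fluid model is stable.
\end{prop}

\begin{proof}
Consider only the remaining patterns. If group $j$ is nonempty, then $\dot W_j=\rho_j-1<0$. If it
is empty, every nonempty queue $k$ is alone in its group, so $d_k=\mu_k>\nu_k$. Compare $\bd$ with
$\bnu$. The set $B=\{\delta<0\}$ consists of empty queues, so $\sum_{k\in B}v_k=0$, and Lemma
\ref{lem:cut} forces $B=\emptyset$. Thus $\bd\ge\bnu$, and $\dot W_j\le0$. By Lemma \ref{lem:neg},
the patterns in which group $j$ is nonempty are negligible. In the nonzero patterns that are left,
$\bd\ge\bnu$ and $\bd\ne\bnu$, so $\sum_k\dot u_k<0$. Apply Lemma \ref{lem:neg} again.
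\end{proof}

\subsection{Proof of Theorem \ref{thm:bal}}

We show that $V=\sum_jx_j$ has $\dot V<0$ in every regime with a nonzero pattern. Lemma
\ref{lem:neg} then gives the theorem. Compare $\bd$ with $\bd^*=\bQ(\blambda+\bfeta)$, for which
$\bv^*=-\bfeta$.

Call $A$ a \emph{transversal} if $\{\delta>0\}\subseteq A\subseteq\{\delta\ge0\}$ and $A$ contains
exactly one queue, a longest one, of each nonempty group. Transversals exist. In a nonempty
one-queue group, $\delta_k\ge0$. In a nonempty two-queue group, $\sum m_k\delta_k=0$. So either
$\delta$ vanishes on the group, or exactly one of its queues has $\delta_k>0$, and that queue is
longest by (R2). This is where the bound two is used. By (R3) and \eqref{eq:cut}, every transversal
satisfies
\begin{equation}\label{eq:V}
\dot V=\sum_{k\in A}v_k
=-\sum_{k\in A}\eta_k-\sum_{i\in A}\delta_i(1-r_{iA})+\sum_{i\notin A}\delta_ir_{iA}\le0 .
\end{equation}

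Suppose that $\dot V=0$, so that every term in \eqref{eq:V} vanishes for every transversal. Let
$\Gamma=\{k:(\bQ\bfeta)_k>0\}$ be the set of queues that can be reached from the support of
$\bfeta$. If $k\in\Gamma$ and $\delta_k\ge0$, then $d_k\ge d_k^*>0$. So $k$ is longest and belongs
to some transversal. It follows that $\eta_k=0$, and that $r_{ik}=0$ for every $i$ with
$\delta_i<0$. By induction along routes that start in the support of $\bfeta$, we get $\delta<0$
on all of $\Gamma$.

By \eqref{eq:util}, a group whose load is $1$ under $\blambda+\bfeta$ meets $\Gamma$. If it is
nonempty, then $\sum m_k\delta_k=0$ on it, so it also has a queue with $\delta_k>0$. Any other
nonempty group has one queue and load less than $1$, so again $\delta_k>0$. Hence $\{\delta>0\}$
is a nonempty transversal. The strict inequality of Lemma \ref{lem:cut} now gives $\dot V<0$, a
contradiction. \qed

\subsection{The profile $(2,2,1)$}

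We first define the reference rates. In this subsection every group has at most two queues. A
vector $\bd^*\ge\mathbf 0$, with velocity $\bv^*$, is a \emph{reference} if each group is of one of
three types:
\begin{itemize}
\item \emph{idle}: $\sum m_kd_k^*<1$, and $\bv^*$ vanishes on the group;
\item \emph{growing}: $\sum m_kd_k^*=1$, $\bv^*\ge0$ on the group, and $d_k^*>0$ only for queues
that maximize $v_k^*$ within the group;
\item \emph{draining}: $\sum m_kd_k^*=1$, and $\bv^*$ is constant and negative on the group.
\end{itemize}
In a draining group all $d^*_k$ are positive, since $v_k^*<0$.

\begin{lem}\label{lem:exist}
For every nonempty set $H$ of groups there is a reference $\pi_H$ in which no group of $H$ is
idle, no group outside $H$ drains, and at least one group drains.
\end{lem}

\begin{proof}
Let $P$ be the set of $\bd\ge\mathbf0$ with $\sum_{k\in\G_j}m_kd_k\le1$ for all $j$, and with
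equality for $j\in H$. Map $\bd\in P$, with velocity $\bv$, to the set of $\bd'\in P$ that maximize
$\sum_km_kd_k'v_k$. By Kakutani's theorem there is a fixed point $\bd^*$. In each group, the served
queues maximize $v^*_k$, and the unserved queues have $v_k^*\ge0$. If the maximum is negative, all
queues of the group are served. The group then belongs to $H$ and drains. If the maximum is
nonnegative and $\sum m_kd_k^*=1$, the group grows. Otherwise the group is outside $H$, the maximum
is $0$, and the group is idle. Finally, if no group drained, then
$\bd^*=\bnu-\bQ\bv^*\le\bnu$, and all groups would be idle by \eqref{eq:util}.
\end{proof}

For a two-queue group $\G_j=\{a,b\}$, put $D_j=X_a-X_b$. The group is \emph{tied} if $D_j=0$. Its
\emph{cone} in a reference $\pi$ is
\[
C_j=\begin{cases}
[0,\infty)&\text{if the group is not idle and }d_b^*=0,\\
(-\infty,0]&\text{if the group is not idle and }d_a^*=0,\\
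\{0\}&\text{otherwise.}
\end{cases}
\]
Define $F_\pi=\sum_jF_{\pi,j}$ as follows. For a two-queue group, $F_{\pi,j}=\dist(D_j,C_j)$. For
a one-queue group, $F_{\pi,j}=x_j$ if the group is idle in $\pi$, and $F_{\pi,j}=0$ otherwise.

In a given regime, a group is \emph{compatible} with $\pi$ unless one of the following occurs:
\begin{itemize}
\item it drains in $\pi$ and is empty in the regime;
\item it has two queues, is idle in $\pi$, and is tied with negative velocity in the regime.
\end{itemize}
When comparing a regime with $\pi$, put $\sigma_j=\sum_{k\in\G_j}\sgn(\delta_k)(v_k-v_k^*)$.

\begin{lem}\label{lem:comp}
If group $j$ is compatible with $\pi$, then $\sigma_j\ge\dot F_{\pi,j}$. If all groups are
compatible, then either $\dot F_\pi<0$, or $\bd=\bd^*$ and $F_\pi$ vanishes on the pattern.
\end{lem}

\begin{proof}
We consider three cases for the group.

Suppose that it is nonempty, and is not idle in $\pi$. Then $\sum m_k\delta_k=0$. If $\delta$
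vanishes on the group, then $\sigma_j=0$. Moreover $F_{\pi,j}$ vanishes on the pattern, because,
for example, $D_j>0$ gives $d_b^*=d_b=0$. Otherwise, say $\delta_a>0>\delta_b$. Then $d_a>0$, so
$D_j\ge0$. Also $d_b^*>0$, so $v_b^*\ge v_a^*$ and $F_{\pi,j}=D_j$. Hence
$\sigma_j=\dot D_j+v_b^*-v_a^*\ge\dot F_{\pi,j}$.

Suppose that it is empty. Then $\dot F_{\pi,j}=0$ and $\sigma_j=-\sum\sgn(\delta_k)v_k^*$. This is
$0$ if the group is idle in $\pi$. If it grows in $\pi$, then $\sum m_k\delta_k\le0$. Either
$\delta\le0$ on the group, and $\sigma_j\ge0$; or, say, $\delta_a>0>\delta_b$, and
$\sigma_j=v_b^*-v_a^*\ge0$.

Suppose that it is nonempty, and is idle in $\pi$. Then $\bv^*$ vanishes on it and
$\sum m_k\delta_k>0$. For one queue, $\sigma_j=\dot x_j$. For a tied pair, the signs of $\delta$
have a nonnegative sum and the velocity is nonnegative, so $\sigma_j\ge0$. If, say, $D_j>0$, then
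$\delta_a>0\ge\delta_b$ and $v_b\ge0$, so $\sigma_j\ge v_a-v_b=\dot D_j$.

This proves the first statement. If $\bd\ne\bd^*$, Lemma \ref{lem:cut} gives
$\sum_j\sigma_j<0$. If $\bd=\bd^*$, the third case cannot occur, and every $F_{\pi,j}$ vanishes on
the pattern.
\end{proof}

\begin{lem}\label{lem:unique}
Let $\pi$ and $\pi'$ be references. If no group drains in one of them and is idle in the other,
then $\pi=\pi'$.
\end{lem}

\begin{proof}
Regard $\pi'$ as a regime: its idle groups are empty, the other groups are nonempty, and their
longest queues are those of maximal velocity. All groups are compatible with $\pi$. In this regime
every $|D_j|$ is nondecreasing, and so is the level of every group that is idle in $\pi$. Thus
$\dot F_\pi\ge0$, and Lemma \ref{lem:comp} gives $\pi=\pi'$.
\end{proof}

\begin{prop}\label{prop:221}
LQ scheduling is throughput-optimal for the profile $(2,2,1)$.
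\end{prop}

The theorem of \cite{PW16} for the profile $(2,2)$ follows by leaving the fifth queue unused. So
Propositions \ref{prop:one} and \ref{prop:221} prove the positive part of Theorem \ref{thm:main}.

\begin{proof}
Let $\G_1=\{1,2\}$, $\G_2=\{3,4\}$ and $\G_3=\{5\}$, with $D_1=X_1-X_2$ and $D_2=X_3-X_4$. By
Proposition \ref{prop:one}, it suffices to show, for one of the first two groups, that the patterns
in which it is nonempty are negligible. There are three cases.

\medskip\noindent
\emph{Case 1: groups 1 and 2 both drain in some reference.} Let $V=x_1+x_2$ if group 3 grows in
this reference, and let $V=x_1+x_2+X_5$ otherwise. Compare a regime with the reference. If group 3
grows, then $\delta_5\le0$. As in the proof of Theorem \ref{thm:bal}, we can therefore choose $A$
with $\{\delta>0\}\subseteq A\subseteq\{\delta\ge0\}$ that contains only groups' queues counted in
$V$, and contains exactly one queue, a longest one, of each such group that is nonempty. Lemma
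\ref{lem:cut} gives $\dot V\le\sum_{k\in A}v_k^*$. This is nonpositive, and it is negative if group
1 or 2 is nonempty. Lemma \ref{lem:neg} completes this case.

\medskip
From now on, groups 1 and 2 do not both drain in any reference. By symmetry, we may assume that
group 1 drains and group 2 grows in $\pi_{12}$. In $\pi_2$, group 2 drains. Group 1 is idle in
$\pi_2$, since otherwise Lemma \ref{lem:unique} would give $\pi_2=\pi_{12}$.

\medskip\noindent
\emph{Case 2: group 3 is idle in both $\pi_{12}$ and $\pi_2$.} Let $C$ be the cone of group 2 in
$\pi_{12}$, and let
\[
F=F_{\pi_{12}}=|D_1|+\dist(D_2,C)+X_5 .
\]
We claim that $\dot F<0$ whenever $F>0$.
\begin{itemize}
\item If group 1 is nonempty, apply Lemma \ref{lem:comp} to $\pi_{12}$.
\item If group 1 is empty, group 2 is nonempty and $D_2\notin C\setminus\{0\}$, then $F=F_{\pi_2}$
on the pattern. Apply Lemma \ref{lem:comp} to $\pi_2$.
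\item Otherwise, $F=X_5>0$. Compare with $\pi_2$ if group 2 is empty. If it is not, compare with
$\pi_{12}$, so that $\delta_3=\delta_4=0$. In both cases $\delta_5>0$, and every other queue in
$\{\delta>0\}$ is empty and has $v_k^*\le0$. Lemma \ref{lem:cut} gives $v_5<0$.
\end{itemize}
So the patterns with $F>0$ are negligible. If $F=0$ and group 1 is nonempty, Lemma \ref{lem:comp}
shows that $\bd$ equals $\pi_{12}$, so $\dot x_1<0$. Apply Lemma \ref{lem:neg} to $x_1$.

\medskip\noindent
\emph{Case 3: group 3 grows in $\pi_{12}$ or in $\pi_2$.} We use two more references. If group 3
grows in $\pi_{12}$, take $\pi_{123}=\pi_{12}$. Group 1 is then idle in $\pi_{23}$, since otherwise
Lemma \ref{lem:unique} would give $\pi_{23}=\pi_{12}$. If group 3 is idle in $\pi_{12}$, take
$\pi_{23}=\pi_2$. Group 1 then drains in $\pi_{123}$, since otherwise Lemma \ref{lem:unique} would
give $\pi_{123}=\pi_2$. In both situations:
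\begin{itemize}
\item in $\pi_{12}$ and $\pi_{123}$, group 1 drains and group 2 grows;
\item in $\pi_2$ and $\pi_{23}$, group 1 is idle;
\item in $\pi_{123}$ and $\pi_{23}$, group 3 is not idle.
\end{itemize}
Let $C$ be the union of the cones of group 2 in these four references.

\medskip\noindent
\emph{Claim. Suppose that $D_2\in C\setminus\{0\}$ and group 1 is nonempty. Then $\dot x_1<0$ if
$D_1=0$, and $|D_1|$ has negative derivative if $D_1\ne0$.}

\medskip
Say $D_2>0$. Let $\pi$ be one of the four references whose cone contains $D_2$. In the comparison
with $\pi$, we have $\delta_3=\delta_4=0$.

Suppose first that queue 5 is empty, or that group 3 is not idle in $\pi$. Then $\delta_5\le0$ or
$v_5=v_5^*=0$. Let $A=\{\delta>0\}$, and add to it a longest queue of group 1 if
$\delta_1=\delta_2=0$. The set $A\cap\G_1$ is nonempty and consists of longest queues. Lemma
\ref{lem:cut} gives
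\[
\sum_{k\in A\cap\G_1}v_k\le\sum_{k\in A\cap\G_1}v_k^* .
\]
If group 1 drains in $\pi$, the right side is negative. If it is idle in $\pi$, the right side is
zero, but no queue was added to $A$ and the inequality is strict. So $\dot x_1<0$. A shorter queue
is not served and does not decrease, so the claim follows.

It remains to treat the case where queue 5 is nonempty and group 3 is idle in $\pi$. Then
$\pi=\pi_{12}$, and group 3 grows in $\pi_2$. Suppose that the claim fails. Then group 1 is
compatible with both references, and Lemma \ref{lem:comp} gives $\sigma_1\ge0$ in both comparisons.

Compare with $\pi_{12}$. Here $\delta_5>0$, $v_5^*=0$ and $v_3^*\ge v_4^*$. Lemma \ref{lem:cut},
with $A=\{\delta>0\}\cup\{4\}$ and $B=\{\delta<0\}\cup\{3\}$, gives
\[
\sigma_1+v_5+(v_4-v_4^*)-(v_3-v_3^*)\le0,\qquad\text{so}\qquad v_5\le v_3-v_4 .
\]
Now compare with $\pi_2$. Here $\delta_3>0>\delta_4$, $\delta_5=0$, $v_3^*=v_4^*$ and $v_5^*\ge0$.
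Lemma \ref{lem:cut}, with $A=\{\delta>0\}$ and $B=\{\delta<0\}\cup\{5\}$, gives
\[
\sigma_1+(v_3-v_4)-(v_5-v_5^*)<0,\qquad\text{so}\qquad v_3-v_4<v_5 .
\]
This contradiction proves the claim.

Now let $F=|D_1|+\dist(D_2,C)$. If $D_2\in C\setminus\{0\}$ and $F>0$, the claim gives $\dot F<0$.
If groups 1 and 2 are both empty, then $F=0$. For every other pattern with
$D_2\notin C\setminus\{0\}$, choose $\pi$ from the following table.
\begin{center}
\begin{tabular}{l|cc}
 & queue 5 empty & queue 5 nonempty\\\hline
group 1 nonempty & $\pi_{12}$ & $\pi_{123}$\\
group 1 empty & $\pi_2$ & $\pi_{23}$
\end{tabular}
\end{center}
All groups are compatible with $\pi$, and $F=F_\pi$ on the pattern. By Lemma \ref{lem:comp},
$\dot F<0$ whenever $F>0$. So the patterns with $F>0$ are negligible. Finally, suppose that $F=0$
and group 1 is nonempty. Either the claim applies, or $\bd$ equals $\pi_{12}$ or $\pi_{123}$. In
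each case $\dot x_1<0$. Apply Lemma \ref{lem:neg} to $x_1$.
\end{proof}

\section{Instability of LQ scheduling}\label{sec:unstable}

We construct transient networks with the profiles $(3,2)$ and $(2,2,1,1)$. This proves the negative
part of Theorem \ref{thm:main}. Indeed, every profile in that part has $n_2\ge2$, and has either
$n_1\ge3$ or $J\ge4$. It is therefore obtained from one of these two by adding queues. If the added
queues receive no jobs and start empty, they change neither the loads nor the behavior of the
network.

\subsection{From fluid cycles to transience}

\begin{lem}\label{lem:trans}
Let $\bw\ge\mathbf0$, $0<r<\|\bw\|$, $\gamma>1$ and $\tau,\kappa>0$. Suppose that, for every fluid
solution with $\|\bX(0)-\bw\|\le r$, there are $t\le\tau$ and $c>\gamma$ such that $\bX(t)=c\bw$ and
$\|\bX\|>\kappa$ on $[0,t]$. Then the fluid model is not stable, and the Markovian network is
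transient.
\end{lem}

\begin{proof}
The first statement follows by scaling and iterating. For the second, construct the network from
independent Poisson processes. There is one for each arrival stream, and one for each queue $k$ and
each destination of its jobs, the latter run on the clock of the service time of $k$. Let
$E(n,\theta)$ be the event that all these processes stay within $\theta n$ of their means on
$[0,n\tau]$. Let $N_n$ be the set of states within distance $rn$ of $n\bw$.

There are $\theta>0$ and $n_0$ with the following property. For $n\ge n_0$, on $E(n,\theta)$, the
network started in $N_n$ enters $\bigcup_{n'\ge\gamma n}N_{n'}$ before its norm falls below
$\kappa n$. If not, take counterexamples with $n\to\infty$ and $\theta\to0$, and divide time and
space by $n$. The service times are $1$-Lipschitz, so a subsequence converges uniformly on
$[0,\tau]$. The limit satisfies \eqref{eq:fluid}. It satisfies (R1) and (R2), because a group that
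is nonempty in the limit, or a queue that is not longest in the limit, is so locally in time for
large $n$. This fluid solution contradicts the hypothesis.

By the Chernoff bound, $E(n,\theta)$ fails with probability at most $c_1e^{-c_2n}$, with
$c_1,c_2>0$. Apply the property repeatedly, using the strong Markov property at the entrance
times. Starting from $N_n$, all steps succeed with probability at least
$1-\sum_{i\ge0}c_1\exp(-c_2\gamma^in)$, which is positive for large $n$. On that event the norm is
at least $\kappa\gamma^in$ after step $i$, so it tends to infinity.
\end{proof}

\subsection{Two groups and five queues}\label{sec:five}

Let $\G_1=\{1,2,3\}$ and $\G_2=\{4,5\}$. Let $r_{24}=r_{34}=r_{51}=1$, so that jobs leave after
queues 1 and 4, and let
\[
\blambda=(0,6,6,0,8),\qquad \bm\mu=(10,120,120,15,80).
\]
Then $\bnu=(8,6,6,12,8)$ and $\rho_1=\rho_2=9/10$.

\begin{prop}\label{prop:five}
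This Markovian network is transient.
\end{prop}

\begin{proof}
The set where $X_2=X_3\le X_1$ and $X_5\le X_4$ is invariant for the fluid model. To see this, note
that $X_2>X_3$ gives $v_2-v_3=-d_2\le0$, and symmetrically. If $X_2=X_3>X_1$, then
$v_2=-54<0\le v_1$. If $X_5>X_4$, then $v_5=-72<0\le v_4$.

On this set, put $g_1=X_1-X_2$ and $g_2=X_4-X_5$. Each group is either empty (E), nonempty with
$g_j=0$ (T), or has $g_j>0$ (U). Solving \eqref{eq:fluid} and (R1)--(R3) gives the following
velocities.
\begin{center}
\begin{tabular}{c|cccc}
pattern & $v_1$ & $v_2=v_3$ & $v_4$ & $v_5$\\\hline
TT & $-30/59$ & $-30/59$ & $-24/59$ & $-24/59$\\
UT & $178/19$ & $6$ & $-216/19$ & $-216/19$\\
TU & $-54/7$ & $-54/7$ & $87/7$ & $8$\\
UU & $-10$ & $6$ & $-15$ & $8$\\
UE & $-2$ & $6$ & $0$ & $0$\\
EU & $0$ & $0$ & $-3$ & $8$
\end{tabular}
\end{center}
The patterns ET and TE have no regime. In ET, the sum in (R1) for group 1 would be
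$9/10+12/95>1$. In TE, the sum for group 2 would be $9/10+4/35>1$.

Start from $(0,0,0,y,y)$. Both gaps decrease in UU, so $\min(g_1,g_2)$ stays zero and UU never
occurs. By the table, $g_1$ is then nondecreasing as long as group 2 is nonempty. Suppose that
$g_1=0$ on an initial interval. There $x_1$ decreases whenever it is positive, so group 1 stays
empty. Then $g_2$ decreases whenever it is positive, so the pattern is ET, which is impossible.

Thus $g_1>0$ immediately. The pattern is UT until group 2 empties, at time $19y/216$, and then UE
until $g_1=0$. Throughout, $X_2=6t$ and $X_1+X_5=y-2t$. So at time $y/8$ the state is
$(z,z,z,0,0)$, with $z=3y/4$.

Restart the clock, and apply the same argument with the groups exchanged. The pattern is TU until
time $7z/54$, and then EU until $g_2=0$. Throughout, $X_5=8t$ and $X_2+X_3+X_4=2z-3t$. So at time
$2z/11$ the state is $(0,0,0,y',y')$, with
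\[
y'=\tfrac{16}{11}z=\tfrac{12}{11}y .
\]

Take $\bw=(0,0,0,9,8)$. This state lies on the EU phase of the cycle with $z=6$. Consider a fluid
solution that starts within a small distance $r$ of $\bw$. While $X_4>X_5$, queue 1 has no input,
and $X_1/10+(X_2+X_3)/120$ decreases at rate $9/10$ whenever it is positive. So group 1 empties in
time $O(r)$. The solution then follows EU, goes around the cycle, and passes through $c\bw$ with
$c=12/11+O(r)$. It stays bounded away from zero, so Lemma \ref{lem:trans} applies.
\end{proof}

\subsection{Four groups of at most two queues}

Jobs arrive at queue 1 at rate $1000$ and visit queues $1,2,3,4,5,6$ in this order. After queue 6,
a job returns to queue 5 with probability $998/999$, and otherwise leaves. The groups are
$Y=\{1,5\}$, $Z=\{3,6\}$, $\{2\}$ and $\{4\}$. Thus $\nu_1=\dots=\nu_4=1000$ and
$\nu_5=\nu_6=999000$. For a small $\epsilon>0$, let
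\[
\begin{aligned}
\mu_2&=1006, &\qquad \mu_5&=999250+1000\epsilon, &\qquad \mu_1&=\mu_5/\epsilon,\\
\mu_4&=1001, & \mu_6&=1998000+\epsilon, & \mu_3&=\mu_6/999 .
\end{aligned}
\]
In terms of the excess rates $e_k=d_k-\nu_k$, the constraints (R1) are
\begin{equation}\label{eq:cap}
\epsilon e_1+e_5\le250,\qquad 999e_3+e_6\le\epsilon,\qquad e_2\le6,\qquad e_4\le1,
\end{equation}
with equality for the nonempty groups. They are strict at $\mathbf e=\mathbf0$, so \eqref{eq:util}
holds. The velocities are
\begin{equation}\label{eq:vel}
v_1=-e_1,\qquad v_k=e_{k-1}-e_k\quad(k=2,3,4,6),\qquad v_5=e_4+\tfrac{998}{999}e_6-e_5 .
\end{equation}

\begin{prop}\label{prop:six}
For all sufficiently small $\epsilon>0$, this Markovian network is transient.
\end{prop}

\begin{proof}
We first show that both two-queue groups become tied and stay tied. If $X_3>X_6$, then
$v_3\le\mu_2-\mu_3<0\le v_6$. If $X_6>X_3$, then $v_6\le\mu_5-\mu_6<0\le v_3$. So $|X_3-X_6|$
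decreases to zero at a rate bounded below.

Now let $X_3=X_6$. If $X_1>X_5$, then $v_1=1000-\mu_1<0\le v_5$. If $X_5>X_1$, then $v_1=1000$ and
$e_5>0$. In that case, if $Z$ is empty, then $e_6=e_5$ and $v_5\le1$. If $Z$ is nonempty, then
$v_3=v_6$ and \eqref{eq:cap} give $1000e_6=999(e_5-e_2)+\epsilon$. Since $e_2\ge-1000$, this yields
$v_5\le999+\epsilon$. So $|X_1-X_5|$ also decreases to zero at a rate bounded below.

We may therefore write $y=X_1=X_5$ and $z=X_3=X_6$, and describe a pattern by its nonempty groups.
In each pattern below, \eqref{eq:vel}, (R3) and the equalities in \eqref{eq:cap} form a linear
system for $\mathbf e$ that has a unique solution at $\epsilon=0$. We compute at $\epsilon=0$. The
argument uses only strict inequalities, which persist for small $\epsilon>0$. The values below are
exact, with $\omega=749/999$. We have $e_6=-999e_3$ in the first four rows, and $e_6=250$ in the
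last.
\begin{center}
\begin{tabular}{cl|l|cccc}
 & nonempty & $(e_1,e_2,e_3,e_4,e_5)$ & $\dot y$ & $\dot z$ & $\dot X_2$ & $\dot X_4$\\\hline
 & $Y,Z,2,4$ & $(5.488,\,6,\,-0.244,\,1,\,250)$ & $-5.488$ & $6.244$ & $-0.512$ & $-1.244$\\
I & $Y,Z,2$ & $(6.732,\,6,\,-0.244,\,-0.244,\,250)$ & $-6.732$ & $6.244$ & $0.732$ & $0$\\
II & $Z,2,4$ & $(0,\,6,\,2.5,\,1,\,-2494)$ & $0$ & $3.5$ & $-6$ & $1.5$\\
III & $Y,Z,4$ & $(-250,\,-250,\,-0.5,\,1,\,250)$ & $250$ & $-249.5$ & $0$ & $-1.5$\\
IV & $Y,4$ & $(-\omega,\,-\omega,\,-\omega,\,1,\,250)$ & $\omega$ & $0$ & $0$ & $-1-\omega$
\end{tabular}
\end{center}
Six other patterns have no regime, because the solution violates \eqref{eq:cap}:
\begin{center}
\begin{tabular}{l|l}
nonempty & violation\\\hline
$Y$ & $e_3=125/999$ and $e_6=250$\\
$Y,2$ \ or \ $Y,2,4$ & $e_3=6$ and $e_6=250$\\
$Y,Z$ & $e_2=250$\\
$Z,2$ & $e_4=2$\\
$Z,4$ & $e_5=500$
\end{tabular}
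\end{center}
The two tables cover all patterns that contain $Y$, or $Z$ and $2$, or $Z$ and $4$.

Start from $(y,z,X_2,X_4)=(6.732,0,0,0)$. The tables determine the solution, in four phases.
\begin{itemize}
\item While $Y$ is nonempty, $X_4$ decreases whenever it is positive. So queue 4 stays empty, and
the only possible pattern is I. After time $1$ the state is $(0,\,6.244,\,0.732,\,0)$.
\item While $Z$ and queue 2 are nonempty, $y$ decreases whenever it is positive. So $Y$ stays
empty, and the pattern is II. After time $0.122$ the state is $(0,\,6.671,\,0,\,0.183)$.
\item While $Z$ and queue 4 are nonempty, $X_2$ decreases whenever it is positive. So queue 2 stays
empty, and the pattern is III. Group $Z$ empties first, after time $6.671/249.5$, in the state
$(6.6843\ldots,\,0,\,0,\,0.1428\ldots)$.
\item While $Y$ and queue 4 are nonempty, $X_2$ decreases whenever it is positive, so queue 2 stays
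empty. Then $z$ decreases whenever it is positive, so $Z$ stays empty. The pattern is IV until
queue 4 empties. The final state is $(6.7455\ldots,\,0,\,0,\,0)$.
\end{itemize}
The cycle thus multiplies $y$ by a factor greater than $1.002$. Fix $\epsilon>0$ so small that the
same four phases occur and the factor $\gamma_0$ is still greater than $1$.

Let $\bw$ be the midpoint of phase I. Consider a fluid solution that starts within a small distance
$r$ of $\bw$. In time $O(r)$, group $Z$ becomes tied, then group $Y$ becomes tied, and then queue 4
empties. The solution then follows phases I--IV, with durations changed by $O(r)$, and reaches a
state in which only $Y$ is nonempty. In the next phase I it passes through $c\bw$, with
$c=\gamma_0+O(r)$. It stays bounded away from zero, so Lemma \ref{lem:trans} applies.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
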